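\documentclass[12pt]{amsart}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\e}{\varepsilon}
\newcommand{\pp}{\mathbf p}
\newcommand{\yy}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\J}{\mathsf J}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sW}{\mathsf W}
\newcommand{\sU}{\mathsf U}
\newcommand{\sO}{\mathsf O}
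\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}

\title[Double $b$-Hurwitz numbers from Whittaker vectors]{Double $b$-Hurwitz numbers from Whittaker vectors of minimal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\emergencystretch 3em

\begin{abstract}
Chidambaram, Do\l\k{e}ga and Osuga obtained rationally weighted single $b$-Hurwitz numbers as a limit of a Whittaker vector for a $\cW$-algebra of type $A$. We extend their theorem to double $b$-Hurwitz numbers, remove the limit, and find the optimal rank. Let $G$ be the weight and $S$ the generating series of the second set of times. When $G$ and $S$ are rational, we construct a generalized Whittaker vector for $\cW(\mathfrak{gl}_r)$ whose reduction is exactly the tau function, where $r$ is the degree of $z/G(S(z))$. Conversely, for indeterminate $b$, we prove that no smaller rank is possible, and that no finite rank is possible unless $G$ and $S$ are both rational.
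\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Double Hurwitz numbers count branched coverings of the sphere with prescribed ramification over two points. In the weighted theory, the other branch points are counted according to a power series $G$. The generating function is then a hypergeometric tau function, and for suitable weights it is governed by a spectral curve of genus zero \cite{ACEH20,BDKS22}. Chapuy and Do\l\k{e}ga \cite{CD22} introduced a deformation of this theory, in which Jack polynomials replace Schur functions and a parameter $b$ records the non-orientability of the covering surface.

Chidambaram, Do\l\k{e}ga and Osuga discovered that the deformed theory is related to $\cW$-algebras. For a rational weight $G=H/F$, they proved that the generating function of \emph{single} $b$-Hurwitz numbers is obtained from a Whittaker vector for $\cW(\mathfrak{gl}_r)$ with $r=\max(\deg H,\deg F+2)$ \cite[Theorem 2]{CDO24}. Unless $\deg H=\deg F+2$, some parameters have to be sent to infinity. In this paper we determine exactly which \emph{double} $b$-Hurwitz generating functions come from $\cW(\mathfrak{gl}_r)$ without any limit, and for which $r$.

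\subsection{$b$-deformed double Hurwitz numbers}

We use two indeterminates $\e_1,\e_2$, and put $\e=\e_1+\e_2$ and $\eta=-\e_1\e_2$. In terms of the parameters of \cite{CDO24},
\[
\e_1=\hbar\sqrt\alpha,\qquad \e_2=-\hbar/\sqrt\alpha,\qquad \alpha=1+b,\qquad \e=-\hbar\mathfrak b,\qquad \eta=\hbar^2 .
\]
The ground field is $\KK=\operatorname{Frac}\CC[[\e_1,\e_2]]$. Let $P_\lambda\in\KK[\pp]$ be the monic Jack function with parameter $\alpha$, written in the power sums $\pp=(p_k)_{k\ge1}$. The box in column $x$ and row $y$ has content $c(\square)=\e_1(x-1)+\e_2(y-1)$.

Throughout, $G\in\CC[[z]]$ satisfies $G(0)\neq0$, and $S=\sum_{k\ge1}s_kz^k\in\CC[[z]]$ is non-zero. The generating function of $G$-weighted double $b$-Hurwitz numbers is
\[
\tau_{G,S}:=\sO_G\exp\Big(\sum_{k\ge1}\frac{s_kp_k}{k\e_1}\Big),\qquad\text{where}\qquad \sO_GP_\lambda:=\prod_{\square\in\lambda}G(c(\square))\cdot P_\lambda .
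\]
A part of size $k$ in the second ramification profile has weight $s_k$. Single Hurwitz numbers correspond to $S=tz$ and orbifold Hurwitz numbers to $S=tz^d$. A general polynomial of degree $d$ gives all double Hurwitz numbers whose second profile has parts at most $d$.

\subsection{$\cW$-algebra representation}

For $k>0$ put $\J_k=\e_1k\,\partial_{p_k}$ and $\J_{-k}=-\e_2p_k$. Set $\J_0=0$ and $\J(X)=\sum_k\J_kX^k$. Then $[\J_k,\J_l]=\eta k\delta_{k+l,0}$. Let $\theta=-\e X\partial_X$, so that $\theta X=X(\theta-\e)$. We always write powers of $\theta$ to the right of powers of $X$. The algebra $\cW_r=\cW^{\mathsf k}(\mathfrak{gl}_r)$, with $\mathsf k+r-1=\mathfrak b$, is generated by the coefficients of the Miura operator \cite{AM17}
\[
\sM(X)=(\theta-\J^1(X))\cdots(\theta-\J^r(X))=\theta^r+\sum_{i=1}^r\sum_{k\in\Z}\sW^i_k\,X^k\theta^{r-i},
\]
where $\J^1,\dots,\J^r$ are commuting Heisenberg fields. Up to constant shifts of the zero modes $\J^c_0$, our $\sW^i_k$ differ from those of \cite{CDO24} by a triangular change of generators.

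Whittaker vectors are infinite sums, so we work with \emph{completed modules}. A completed module is the full dual of a right module of \emph{covectors}, in which each covector is killed by $\sW^i_k$ for $k\ll0$. If $\cM'$ is a completed $\cW_{r-1}$-module with Miura operator $\sM'$, then $\sM=(\theta-\J(X))\sM'$ makes $\cM'[[\pp]]$ a completed $\cW_r$-module.

\begin{definition}\label{def:real}
A \emph{$\cW$-realization of rank $r$} of $\tau\in\KK[[\pp]]$ consists of a completed $\cW_{r-1}$-module $\cM'$, a covector $\chi$ of $\cM'$, a vector $\cZ\in\cM'[[\pp]]$ and a non-zero polynomial $a(X)$ such that
\begin{enumerate}[label=(\alph*)]
\item $\sM(X)a(X)\,\cZ$ contains only finitely many positive powers of $X$;
\item the \emph{reduction} $\cZ^{\red}:=\chi(\cZ)\in\KK[[\pp]]$ equals $\tau$.
\end{enumerate}
\end{definition}

For example, the Whittaker vector of \cite{CDO24} is a realization of $\tau_{G,tz}$ when $\deg H=\deg F+2$. There $\cM'$ is a Fock module and $\chi$ sets its variables to zero. The following is a short version of Theorem~\ref{thm:main}.

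\begin{introthm}\label{thm:A}
Let $G=H/F$ and $S$ be rational, and let $r$ be the degree of the rational function $z/G(S(z))$. Then $\tau_{G,S}$ has a $\cW$-realization of rank $r$. The vector $\cZ$ is given by an explicit formula. It is the unique normalized solution of the Whittaker conditions \textup{(W1)--(W4)} of Section~\ref{sec:constraints}, which are linear in the modes $\sW^i_k$.

If $S$ is a polynomial of degree $d$, then
\[
r=\max(d\deg H,\ d\deg F+1),
\]
and $a(X)$ is a monomial unless $d=1$ and $\deg H=\deg F+1$.
\end{introthm}

No limit is taken, the zeros and poles of $G$ may be repeated, and $b$ may be given any value other than $-1$ (Remark~\ref{rem:special}). When $a$ is a monomial, $\cZ$ is killed by $\sW^i_k$ for all large $k$. Otherwise the non-zero roots of $a$ are additional singular points of the currents.

For single Hurwitz numbers the rank is $\max(\deg H,\deg F+1)$. Writing $\sM(X)a(X)=\sum_kX^k\sL_k(\theta)$, the conditions are simply
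\[
\sL_k(\theta)\,\cZ=-\delta_{k,1}\,t\,H(\theta-\e)\,\cZ,\qquad k\geq1 .
\]
For monotone double Hurwitz numbers with $G=1/(u-z)$ and $S=s_1z+s_2z^2$, $s_2\ne0$, we get $r=3$, $a=1$ and
\[
\sW^1_1\cZ=0,\qquad \sW^2_1\cZ=s_1\cZ,\qquad \sW^i_k\cZ=-\delta_{i,3}\delta_{k,2}\,s_2\cZ\quad(k\ge2),
\]
together with one degeneracy condition, at level one, on the module generated by $\cZ$.

\subsection{The optimal rank}

Neither the hypotheses nor the rank in Theorem~\ref{thm:A} can be improved.

\begin{introthm}\label{thm:B}
Let $G$ and $S$ be arbitrary power series as above. Then $\tau_{G,S}$ has a $\cW$-realization of rank $r$ if and only if $G$ and $S$ are rational and
\[
r\ \ge\ \deg\frac{z}{G(S(z))}.
\]
\end{introthm}

Thus the minimal rank is the degree of the spectral curve $X=z/G(S(z))$. The converse direction assumes nothing about $\cM'$, and it does not assume that $\cZ$ has a topological expansion.

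\subsection{Earlier work and method}

Before \cite{CDO24}, constraints of Virasoro type were known for a few weights of small degree \cite{BCD23,BN23}. The case $H=1$, $S=tz$ of Theorem~\ref{thm:A} is stated without proof in a remark at the end of \cite[Section 4]{CDO24}. It involves the Gaiotto vector, studied in \cite{BBCC24}. Generalized Whittaker vectors resembling ours for $S=tz$ appear in gauge theory \cite{KT12}. The sequels \cite{BCU24,CDO26} derive topological recursion from the constraints of \cite{CDO24}, for $b=0$ and for curves of degree two respectively. Differential equations involving both sets of times are known for double tau functions \cite{CD22}, also in the Macdonald case \cite{BBD25}. These equations do not provide a vector for a $\cW$-algebra of finite rank.

Our proof does not use Airy structures. It starts from an observation of Proch\'azka \cite{Pro19}, developed in \cite{GR20,GRZ23}: correlators of $n$ Miura operators are operators of Calogero type, lying in a spherical Cherednik algebra. We prove a converse, which recognizes the vectors of a $\cW_r$-module from their correlators (Proposition~\ref{prop:recognition}). We then write down the correlators of $\cZ$ by applying an $n$-variable form of the substitution $X\mapsto XG(\theta)$ to those of a coherent state.

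Substitutions of this kind occur for cyclotomic double affine Hecke algebras \cite{BEF20}. They are also analogous to Katz's middle convolution, whose relation to conformal blocks is discussed in \cite{BHS17}. The operator $\sO_G$ enters through Proposition~\ref{prop:content}(b). This is a form of the known formula for the vacuum matrix element of the Maulik--Okounkov $R$-matrix \cite{MO19,Pro19}, and we include a direct proof.

\subsection{Outlook}

The converse in Theorem~\ref{thm:B} uses the independence of $\e_1$ and $\e_2$, so it concerns $b$-Hurwitz numbers as polynomials in $b$. We do not prove it for a fixed numerical value of $b$. The theorem also shows that simple $b$-Hurwitz numbers, for which $G=e^z$, have no realization of finite rank. It is natural to look for one in $\cW_{1+\infty}$.

\subsection{Notation}

Fractions are written in lowest terms. We write $[X^k]A$ for a coefficient, and $\mu\nearrow\lambda$ if $\lambda/\mu$ is a single box. The ring of symmetric Laurent polynomials in $X_1,\dots,X_n$ is $\Sym_n$, and $\theta_i=-\e X_i\partial_{X_i}$. Estimates such as $O(\theta_i^{j})$ refer to $\theta_i\to\infty$ and hold for each monomial in $X_1,\dots,X_n$ separately.

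\section{Jack polynomials and Calogero--Sutherland operators}

In this section we recall what we need about Jack polynomials and introduce the class of operators to which the correlators will belong.

\subsection{The Nazarov--Sklyanin operator}

Let $\pi_{\ge0}$ discard negative powers of $X$. The Lax operator of \cite{NS13} is, up to a shift,
\[
\Lambda:=\e X\partial_X+\pi_{\geq0}\,\J(X),\qquad\text{acting on }\KK[\pp,X].
\]
It preserves the grading $\deg p_k=k$, $\deg X=1$. By the Pieri rule \cite[Chapter VI]{Mac95},
\[
\J_1P_\lambda=\sum_{\mu\nearrow\lambda}b_{\mu\lambda}P_\mu,\qquad\text{with all } b_{\mu\lambda}\neq0 .
\]

\begin{lemma}\label{lem:resolvent}
Treat $\theta$ as a scalar, and put $\mathsf R(\theta)v:=[X^0](\theta-\e-\Lambda)^{-1}\sum_{k\ge0}X^k\J_{k+1}v$. Then
\[
\mathsf R(\theta)P_\lambda=\sum_{\mu\nearrow\lambda}\frac{b_{\mu\lambda}}{\theta-\e-c(\lambda/\mu)}\,P_\mu .
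\]
\end{lemma}

\begin{proof}
Let $\mathsf C$ be the Laplace--Beltrami operator, $\mathsf CP_\lambda=\sum_{\square\in\lambda}c(\square)P_\lambda$. By \cite[Theorem 4.7]{CD22} (see also \cite[Section 2.3]{CDO24}),
\[
\Ad^i_{\mathsf C}(\J_{-1})\,v=\sum_{k\ge0}\J_{-k-1}[X^k]\Lambda^iv,\qquad v\in\KK[\pp].
\]
For the Jack scalar product, $\J_k^*=\J_{-k}$ and the $P_\lambda$ are orthogonal. The entries $\Lambda_{kl}=\J_{k-l}+\e k\delta_{kl}$ satisfy $\Lambda_{kl}^*=\Lambda_{lk}$. Taking adjoints, we see that $[X^0]\Lambda^i\sum_kX^k\J_{k+1}$ has matrix entries $c(\lambda/\mu)^ib_{\mu\lambda}$. It remains to sum the geometric series.
\end{proof}

\subsection{Admissible operators}

In the rest of this section the ground field $\Bbbk$ is any extension of $\Q(\e_1,\e_2)$. Rational functions of $X_1,\dots,X_n$ are expanded for $X_1\ll\dots\ll X_n$.

Let $\Gamma\subset\Z^n$ be the monoid generated by the $\mathbf e_i-\mathbf e_j$ with $i<j$. Let $\cC$ be the ring of rational functions of $\theta_1,\dots,\theta_n$ whose denominators are products of forms $\langle\beta,\theta\rangle+c\e$, with $\beta\in\Gamma\setminus\{0\}$ and $c\in\Q$. Each such form involves at least two variables. Hence \emph{these denominators are coprime to every non-zero polynomial in a single $\theta_i$}.

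A \emph{homogeneous operator} of degree $m$ is a series $\sum_kX^kc_k(\theta)$, where $c_k\in\cC$ and $k$ runs over a translate of $\Gamma$ with $\sum_ik_i=m$. Put
\[
\delta=\prod_{i<j}(X_j-X_i),\qquad \varpi=(0,1,\dots,n-1),\qquad \kappa\in\{\e_1/\e,\ \e_2/\e\}.
\]
Both values of $\kappa$ are irrational and satisfy $\kappa(\kappa-1)=\eta/\e^2$. The denominators of $\cC$ therefore do not vanish on the monomials $X^{\lambda+\kappa\varpi}$, $\lambda\in\Z^n$. So homogeneous operators can be applied to these monomials and to $\delta^\kappa\Sym_n$, where $\delta^\kappa=X^{\kappa\varpi}\prod_{i<j}(1-X_i/X_j)^\kappa$.

\begin{definition}
A homogeneous operator is \emph{admissible} if its coefficients $c_k$ are polynomials of bounded degree and it preserves $\delta^\kappa\Sym_n$ for both values of $\kappa$. A formal sum of such operators of degrees $0,1,2,\dots$ is also called admissible. Its \emph{ordered coefficients} are those of the monomials $\prod_jX_j^{k_j}\theta_j^{i_j}$ with all $k_j\ge1$ and $(k_1,i_1)\le\dots\le(k_n,i_n)$ lexicographically.
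\end{definition}

Admissible operators form an algebra containing the symmetric polynomials.

\begin{lemma}\label{lem:rigid}
A homogeneous admissible operator $A$ is a symmetric differential operator with coefficients in $\Bbbk[X_1^{\pm1},\dots,X_n^{\pm1},\delta^{-1}]$. If $A$ contains only positive powers of $X_1$ and its ordered coefficients vanish, then $A=0$.
\end{lemma}

\begin{proof}
The operator $\delta^{-\kappa}A\delta^\kappa$ has finite order and preserves $\Sym_n$. Write it using the elementary symmetric functions as coordinates, and apply it to the monomials in these coordinates. We find that its coefficients lie in $\Sym_n$. This proves the first claim.

Next we show that the principal symbol has no pole along $X_1=X_2$. Use the coordinates $t=X_2-X_1$ and $y=(X_1+X_2,X_3,\dots,X_n)$. By symmetry, the expansion at $t=0$ has the form
\[
A=\sum_{l,\beta}t^{-2l}g_{l,\beta}(y,t\partial_t)\,\partial_y^\beta,
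\]
with $g_{l,\beta}$ polynomial in its second argument. The functions $(t^2,y)$ are local coordinates on the quotient by the symmetric group, and $\delta/t$ is a unit of $\Bbbk(y)[[t^2]]$. Hence $t^{-\kappa}At^\kappa$ preserves this ring. This gives $g_{l,\beta}(y,\kappa+2i)=0$ for $0\le i<l$ and both values of $\kappa$. A non-zero $g_{l,\beta}$ thus has degree at least $2l$, and the principal symbol is regular at $t=0$.

So the part of $A$ of top degree in the $\theta_i$ is a Laurent polynomial in the $X_i$, symmetric in the pairs $(X_i,\theta_i)$. If it contains only positive powers of $X_1$, the same holds for every $X_i$. By symmetry each of its coefficients then equals an ordered coefficient of $A$, and the second claim follows.
\end{proof}

\subsection{The Harish-Chandra series}

Put $v_{ij}=X_iX_j/(X_i-X_j)^2$, and define
\[
\Delta(u):=\sum_{M}\ \prod_{\{i,j\}\in M}\eta v_{ij}\prod_{l\text{ unmatched}}(\theta_l-u),\qquad \mathcal H:=\sum_i\theta_i^2-2\eta\sum_{i<j}v_{ij},
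\]
where $M$ runs over the partial matchings of $\{1,\dots,n\}$. We use two classical facts about the Calogero--Sutherland Hamiltonian $\mathcal H$.
\begin{itemize}
\item It commutes with $\Delta(u)$ \cite{OS95}.
\item For $\lambda_1\le\dots\le\lambda_n$ it has the eigenfunction $\delta^\kappa P^{(1/\kappa)}_\lambda$, where $P^{(1/\kappa)}_\lambda$ is the Jack Laurent polynomial with parameter $1/\kappa$ and leading monomial $X^\lambda$ \cite[Chapter VI]{Mac95}. These polynomials form a basis of $\Sym_n$.
\end{itemize}
The Harish-Chandra series \cite{HO87} is the operator $\sU=\sum_{\beta\in\Gamma}X^\beta c_\beta(\theta)$ with $c_0=1$ and $\mathcal H\sU=\sU\sum_i\theta_i^2$. Its coefficients lie in $\cC$, since they are determined by
\begin{equation}\label{eq:HC}
\big(\e^2|\beta|^2-2\e\langle\beta,\theta\rangle\big)c_\beta=2\eta\sum_{i<j}\sum_{l\ge1}l\,c_{\beta-l(\mathbf e_i-\mathbf e_j)} .
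\end{equation}

\begin{lemma}\label{lem:HC}
\begin{enumerate}[label=(\alph*)]
\item We have $\Delta(u)\sU=\sU\prod_i(\theta_i-u)$, and $\sU X^{\lambda+\kappa\varpi}=\delta^\kappa P_\lambda^{(1/\kappa)}$ for weakly increasing $\lambda$. In particular $\Delta(u)$ is admissible.
\item If $g$ is a symmetric polynomial in the $X_i$ (resp.\ the $X_i^{-1}$), then $\sU^{-1}g\sU$ contains only monomials $X^k$ with all $k_i\ge0$ (resp.\ all $k_i\le0$).
\item We have $\sU^{\pm1}=O(1)$ in each $\theta_i$.
\item Let $i\in\{1,n\}$, and let $\sU'$ be the series in the other $n-1$ variables. Then $\sU=(1+V)\sU'$, where $V$ contains only positive powers of $X_1$ if $i=1$, and only negative powers of $X_n$ if $i=n$. Moreover $V=V_1\theta_i^{-1}+O(\theta_i^{-2})$, where $V_1$ is a sum over $j\ne i$ of functions of $X_j/X_i$, and $[\theta_j,V_1]=-\eta v_{ij}$ for $j\ne i$.
\end{enumerate}
\end{lemma}

\begin{proof}
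(a) The operator $\sU^{-1}\Delta(u)\sU$ commutes with $\sum_i\theta_i^2$, so it equals its coefficient of $X^0$. The two sides of the second identity are eigenseries of $\mathcal H$ with the same leading term. They agree because the factor on the left of \eqref{eq:HC} does not vanish there.

(b) By the Pieri rule for elementary symmetric functions, $gP_\lambda^{(1/\kappa)}$ is a combination of the $P_\mu^{(1/\kappa)}$ with all $\mu_i\ge\lambda_i$ (resp.\ all $\mu_i\le\lambda_i$). The weakly increasing $\lambda$ are Zariski dense, so the claim follows from (a).

(c) This follows from \eqref{eq:HC} by induction.

(d) Let $i=n$. Every $\beta\in\Gamma$ has $\beta_n\le0$, and the terms with $\beta_n=0$ form $\sU'$. If $\beta_n=-l<0$, then \eqref{eq:HC} gives first $c_\beta=O(\theta_n^{-1})$, and then
\[
c_\beta=\frac{\eta}{\e\theta_n}\sum_{j<n}c_{\beta-l(\mathbf e_j-\mathbf e_n)}+O(\theta_n^{-2}).
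\]
Thus $V_1=\frac\eta\e\sum_{j<n}\sum_{l\ge1}(X_j/X_n)^l$. For $i=1$ the same argument gives $V_1=-\frac\eta\e\sum_{j>1}\sum_{l\ge1}(X_1/X_j)^l$. The commutator follows by differentiating.
\end{proof}

\section{$\cW$-algebra representations from correlators}

In this section we construct the modules in which our vectors live, and describe their elements by sequences of admissible operators. We allow the Miura operator to be non-monic. Highest weight modules and irregular modules then fit into one family.

\subsection{A family of modules}

Fix $r\ge0$ and indeterminates $a_0,u_1,\dots,u_r$. Let $B$ be the polynomial ring over $\Q(\e_1,\e_2,a_0,u_1,\dots,u_r)$ in variables $\J^1_k,\dots,\J^r_k,a_k$ of degree $k\ge1$. We let these variables act on the right by multiplication, and $\J^c_{-k}$ by $\eta k\,\partial/\partial\J_k^c$. Put $\J_0^c=0$, $a(X)=\sum_{k\ge0}a_kX^k$ and
\[
\sL(X):=(\theta-u_1-\J^1(X))\cdots(\theta-u_r-\J^r(X))\,a(X)=\sum_kX^k\sL_k(\theta),\qquad \sL_k(\theta)=\sum_{i=0}^r\sL_k^i\theta^i.
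\]
The modes $\sL^r_k=a_k$ are central. The element $\chi:=1\in B$ satisfies
\[
\chi\,\sL_k(\theta)=0\quad(k<0),\qquad \chi\,\sL_0(\theta)=f(\theta)\chi,\qquad f(\theta):=a_0\prod_c(\theta-u_c)=\sum_{i=0}^rf_i\theta^i.
\]
The \emph{correlators} of a linear form $v$ on $B$ are
\begin{equation}\label{eq:corr}
A_n(v):=\langle\chi\,\sL(X_1)\cdots\sL(X_n),\,v\rangle,\qquad n\ge0.
\end{equation}
We also write $\chi(v)$ for $A_0(v)$. The ordered coefficients of the correlators are the values of $v$ on the \emph{ordered monomials} $\chi\,\sL^{i_1}_{k_1}\cdots\sL^{i_n}_{k_n}$, where $k_j\ge1$ and $(k_1,i_1)\le\dots\le(k_n,i_n)$.

\begin{definition}
A sequence $(A_n)_{n\ge0}$ is \emph{of type $(r,f)$} if $A_0$ is a scalar and, for $n\ge1$, $A_n$ is an admissible operator in $n$ variables, of degree at most $r$ in each $\theta_i$, with
\[
A_n=f(\theta_1)\,A_{n-1}(X_2,\dots,X_n)+(\text{positive powers of }X_1).
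\]
\end{definition}

Such a sequence is determined by its ordered coefficients, including $A_0$. Indeed, Lemma~\ref{lem:rigid} applies to the first non-zero term of the difference of two such sequences.

The correlators \eqref{eq:corr} are of type $(r,f)$. Only admissibility needs an argument. By Wick's theorem,
\[
\chi\,\sL(X_1)\cdots\sL(X_n)=\prod_{c=1}^r\big(e^{\phi_c}\Delta(u_c)e^{-\phi_c}\big)\prod_ia(X_i),\qquad \phi_c=-\sum_{k\ge1}\frac{\J^c_k}{k\e}\sum_iX_i^k,
\]
and every factor is admissible.

\begin{proposition}\label{prop:PBW}
Let $R=\Q[\e_1,\e_2,f_0,\dots,f_r]$. The ordered monomials form a basis of $B$, and their $R$-span $\cN_r$ is stable under all the modes $\sL^i_k$. Modulo $(\e_1,\e_2)$, it is the polynomial ring in the $\sL^i_k$ with $k\ge1$. On this ring the positive modes act by multiplication, $\sL_0(\theta)$ acts by $f(\theta)$, and the negative modes act by zero.
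\end{proposition}

\begin{proof}
At $\e_1=\e_2=0$ the negative Heisenberg modes act by zero, and for $k\ge1$
\[
\sL_k(\theta)=a_k\prod_c(\theta-u_c)-a_0\sum_c\J_k^c\prod_{c'\ne c}(\theta-u_{c'})+(\text{terms in variables of degree}<k).
\]
This is an invertible triangular change of variables. So the determinant $D_m$ of the ordered monomials of degree $m$ is non-zero at $\e_1=\e_2=0$, and these monomials form a basis. The polynomial $D_m$ is homogeneous in $(\e_1,\e_2,u_1,\dots,u_r)$. Its part of top degree in the $u_c$ is therefore free of $\e_1,\e_2$. In particular, no non-constant element of $\Q[\e_1,\e_2]$ divides $D_m$.

Let $v$ belong to the dual basis. For stability we must show that all coefficients of the $A_n(v)$ lie in $R$. This sequence is the only one of type $(r,f)$ with its ordered coefficients, which are $0$ or $1$. It is thus symmetric in the $u_c$, and its coefficients lie in $\operatorname{Frac}R$.

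Suppose that some $A_n(v)$ has a pole along a prime $\pi\in R$, and take $n$ minimal. By the first paragraph $\pi\notin\Q[\e_1,\e_2]$, so the residue field of $\pi$ contains $\Q(\e_1,\e_2)$. By the first part of Lemma~\ref{lem:rigid}, the pole has finite order $j\geq1$. The reduction of $\pi^jA_n(v)$ modulo $\pi$ is a non-zero admissible operator. Its ordered coefficients vanish, and by minimality of $n$ it contains only positive powers of $X_1$. This contradicts Lemma~\ref{lem:rigid}. The description modulo $(\e_1,\e_2)$ now follows from the first paragraph.
\end{proof}

Now let $f\in\KK[\theta]$ be any polynomial of degree \emph{at most} $r$. Let $\cN_r(f)=\cN_r\otimes_R\KK$ be the corresponding specialization, and $\cM_r(f)$ its full dual, on which the modes act on the left. For a non-zero polynomial $a(X)=\sum a_kX^k\in\KK[X]$ with $a_0=f_r$, put
\[
\cM_r(f;a):=\{v\in\cM_r(f):\ \sL^r_kv=a_kv\text{ for all }k\ge1\}.
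\]

\begin{proposition}\label{prop:module}
The operator $\sM(X)=\sL(X)a(X)^{-1}$, with $a^{-1}$ expanded at $X=0$, makes $\cM_r(f;a)$ a completed $\cW_r$-module.
\end{proposition}

\begin{proof}
The covectors form the quotient $\cN$ of $\cN_r(f)$ on which the central modes $\sL_k^r$ act by the scalars $a_k$. The coefficients of $\sL(X)$ are mutually local fields on $B$, hence on $\cN_r$ and on $\cN$. The coefficients of $\sM(X)$ are therefore local on $\cN$. By \cite{Li96}, they generate a vertex algebra for which $\cN$ is a module. It remains to check that they satisfy each linear relation that holds in $\cW_r$ among iterated products of the generators.

Such a relation holds on $B$, where $\sL a^{-1}$ is a Miura operator. For local fields $A,A'$ and central fields $g,h$ one has
\[
(gA)_{(n)}(hA')=\sum_{j\ge0}\frac{\partial^jg}{j!}\,h\,A_{(n+j)}A'.
\]
After multiplication by a power of $a$, the relation thus becomes an identity among iterated products of the coefficients of $\sL$, with coefficients polynomial in $X^{\pm1}$, $a$ and its derivatives. This identity passes from $B$ to $\cN_r$, and then to $\cN$. There we may divide by $a$ again, since it is invertible in $\KK(\!(X)\!)$.
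\end{proof}

\begin{proposition}\label{prop:recognition}
The map $v\mapsto(A_n(v))_{n\geq0}$ is a bijection from $\cM_r(f)$ to the set of sequences of type $(r,f)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:PBW}, the correlators of the dual basis of $\cM_r(f)$ are specializations of sequences of type $(r,f)$, so they are of that type. A vector can be chosen with arbitrary ordered coefficients, and these determine both the vector and the sequence.
\end{proof}

\subsection{Products and reduction}

The termwise product of sequences of types $(r,f)$ and $(s,g)$ is of type $(r+s,fg)$. We obtain an associative product, compatible with degrees,
\[
\cM_r(f)\times\cM_s(g)\to\cM_{r+s}(fg),\qquad A_n(v\cdot v')=A_n(v)A_n(v').
\]
Since $A_{n+1}(v)=A_n(\sL(X_{n+1})v)$, it satisfies
\begin{equation}\label{eq:coproduct}
\sL(X)(v\cdot v')=(\sL(X)v)\cdot(\sL(X)v').
\end{equation}
We identify $\KK[[\pp]]$ with $\cM_1(\theta;1)$. Here $\sL=\theta-\J(X)$, and $\chi$ is evaluation at $\pp=0$. Call $f$ \emph{regular} if its coefficients lie in $\CC[\e_1,\e_2]$ and $f(0)$ does not vanish at $\e_1=\e_2=0$.

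\begin{proposition}\label{prop:Miura}
Let $f$ be regular of degree at most $r-1$. The product induces an isomorphism $\cM_{r-1}(f)[[\pp]]\to\cM_r(\theta f)$. It restricts to an isomorphism of $\cW_r$-modules $\cM_{r-1}(f;a)[[\pp]]\to\cM_r(\theta f;a)$. In each degree, the matrix of the inverse is rational in the coefficients of $f$, with no pole at a regular $f$.
\end{proposition}

\begin{proof}
By \eqref{eq:coproduct}, the transposed map $\cN_r(\theta f)\to\KK[\J_1,\J_2,\dots]\otimes\cN_{r-1}(f)$ is given by the substitution $\sL=(\theta-\J(X))\sL'$. By Proposition~\ref{prop:PBW}, its matrix is polynomial in $\e_1,\e_2$ and the $f_i$. At $\e_1=\e_2=0$ it is the ring homomorphism
\[
\sL_k(\theta)\mapsto\theta\,\sL'_k(\theta)-f(\theta)\J_k-\sum_{0<l<k}\J_l\sL'_{k-l}(\theta).
\]
This is an invertible triangular change of variables when $f(0)\ne0$. So the determinant in each degree is non-zero for regular $f$. Finally, $\sL$ and $\sL'$ have the same leading coefficient, which gives the restricted isomorphism.
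\end{proof}

For $v\in\cM_r(\theta f)$ we can now define $v^{\red}\in\KK[[\pp]]$ as in Definition~\ref{def:real}, using the covector $\chi$ of $\cM_{r-1}(f)$. A sequence of type $(r,\theta f)$ is also of type $(r',\theta f)$ for $r'>r$. Its reduction is the same in both ranks, because the product is the same.

Let $\one_h\in\cM_{\deg h}(h)$ be the vector of degree zero with $\chi(\one_h)=1$. The correlators of $\one_{\theta-u}$ are the $\Delta(u)$. By Lemma~\ref{lem:HC}(a), if $h$ splits into linear factors, the correlators of $\one_h$ are
\[
\Delta[h]:=\sU\prod_ih(\theta_i)\,\sU^{-1}.
\]

\begin{proposition}\label{prop:content}
Let $f$, $g$ and $\theta-u$ be regular, and let $v\in\cM_r(\theta f)$.
\begin{enumerate}[label=(\alph*)]
\item For $v'\in\cM_s(g)$ we have $(v\cdot v')^{\red}=\chi(v')\,v^{\red}$.
\item We have $(\one_{\theta-u}\cdot v)^{\red}=\sO_{g_u}v^{\red}$, where $g_u(z)=\dfrac{z-u}{z+\e-u}$.
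\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from associativity. By (a) and Proposition~\ref{prop:Miura}, it is enough to prove (b) for $v\in\KK[\pp]$. Put $Tv:=(\one_{\theta-u}\cdot v)^{\red}$. The map $T$ preserves degrees, and $T1=1$.

For $v$ homogeneous of degree $m$, we look for
\[
\widetilde v=v+\sum_{k\ge1}X^kv_k(\theta),\qquad v_k\in\KK(\theta)[\pp]\text{ of degree }m-k,
\]
such that $(\theta-\J(X))\widetilde v$ has no positive powers of $X$. This condition reads
\[
(\theta-\e-\Lambda)\sum_{k\ge0}X^kv_{k+1}=\sum_{k\ge0}X^k\J_{k+1}v,
\]
with $\theta$ a scalar. So $\widetilde v$ exists and is unique, and $v_1=\mathsf R(\theta)v$.

The vector $\one_{\theta-u}$ is killed by the positive modes. By \eqref{eq:coproduct}, $\sL(X)(\one_{\theta-u}\cdot\widetilde v)$ has no positive powers of $X$. Write $\sL=(\theta-\J(X))\sL'$ as in Proposition~\ref{prop:Miura}, and put $\Psi=\big(\sL'(X)(\one_{\theta-u}\cdot\widetilde v)\big)^{\red}$. Then $(\theta-\J(X))\Psi$ has no positive powers of $X$. Since $\chi\,\sL'(X)=(\theta-u)\chi+O(X)$, we also have
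\[
\Psi=(\theta-u)Tv+X\big((\theta-\e-u)Tv_1+\text{a polynomial in }\theta\big)+O(X^2).
\]
By uniqueness, $\Psi=\widetilde{Tv}\cdot(\theta-u)$. Comparing the coefficients of $X$ gives
\[
(\theta-\e-u)\,T\,\mathsf R(\theta)v\equiv(\theta-u)\,\mathsf R(\theta)\,Tv\qquad\text{modulo polynomials in }\theta.
\]

Assume that $T=\sO_{g_u}$ in degree $m-1$, and write $TP_\mu=t_\mu P_\mu$ there. Take $v=P_\lambda$, and write $Tv=\sum_\nu t_{\nu\lambda}P_\nu$. For $\mu\nearrow\nu$, put $c=c(\nu/\mu)$, extract the coefficient of $P_\mu$, and take the residue at $\theta=\e+c$. The boxes that can be added to $\mu$ have distinct contents. So Lemma~\ref{lem:resolvent} gives
\[
(c-u)\,t_\mu\,\delta_{\nu\lambda}=(c+\e-u)\,t_{\nu\lambda}.
\]
This is the claim in degree $m$.
\end{proof}

\section{Double $b$-Hurwitz numbers from the Whittaker vector}

In this section $G$ and $S$ are rational. We state the Whittaker conditions, construct a solution from its correlators, and identify its reduction with $\tau_{G,S}$.

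\subsection{The constraints}\label{sec:constraints}

Write $G=H/F$ and $S=S_1/S_0$, where
\[
S_0=\sum_{k=0}^d\sigma_kz^k,\qquad S_1=\sum_{k=0}^d\rho_kz^k,\qquad \sigma_0=1,\quad\rho_0=0,\quad d=\max(\deg S_0,\deg S_1).
\]
We call $(G,S)$ \emph{exceptional} if $S(\infty)$ is finite and is a root of $F$. This never happens when $S$ is a polynomial. Put $E(\theta)=\theta-d\e-S(\infty)$ in the exceptional case, and $E=1$ otherwise. For $0\le k\le d$ define
\[
H_k(\theta)=\prod_{i=1}^kH(\theta-i\e),\qquad F_k(\theta)=\frac1{E(\theta)}\prod_{i=k+1}^dF(\theta-i\e),\qquad \gamma_k=H_kF_k,\qquad \nu_k=\deg\gamma_k.
\]
For $k<d$ the function $F_k$ is a polynomial. The degree $\nu_k$ is an affine function of $k$, with slope $\deg H-\deg F$. The following operator quantizes the spectral curve:
\[
Q(X,\theta):=\sum_{k=0}^dX^kQ_k(\theta),\qquad Q_k(\theta):=\big(\sigma_k(\theta-k\e)-\rho_k\big)\gamma_k(\theta).
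\]
All the $Q_k$ are polynomials, and $Q_0=\theta\gamma_0$. We set $Q_k=0$ for $k>d$, and
\[
r:=\deg_\theta Q,\qquad a(X):=[\theta^r]Q\in\CC[X],\qquad f:=\gamma_0.
\]
The polynomial $f$ is regular. Since $Q_0$ and $Q_d$ are non-zero, we have $\nu_k\le r$ for all $k$.

\begin{lemma}\label{lem:degree}
The integer $r$ is the degree of $z/G(S(z))$. If $S$ is a polynomial, then $r=\max(d\deg H,d\deg F+1)$, and $a$ is a monomial unless $d=1$ and $\deg H=\deg F+1$.
\end{lemma}

\begin{proof}
Setting $\e=0$ does not change the degree in $\theta$, and gives
\[
Q(X,w)=\frac{F(w)^d}{E(w)}\Big(wS_0(XG(w))-S_1(XG(w))\Big).
\]
This is irreducible over $\CC(w)$, because $S_0$ and $S_1$ are coprime. Its coefficients $Q_k(w)$ have no common root. Indeed, a root of $Q_0$ is $0$ or a root of $F$. In the first case some $\rho_k$ is non-zero, and in the second $Q_d$ does not vanish. So $Q$ is the reduced equation of the curve $X=z/G(S(z))$, $w=S(z)$. This parametrization is birational, since $z=XG(w)$. The first claim follows.

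If $S$ is a polynomial, then $\deg Q_0=d\deg F+1$, and a non-zero $Q_k$ with $k\ge1$ has degree $k\deg H+(d-k)\deg F$. This gives the other claims.
\end{proof}

Put $\mathsf D_k(\theta):=\sL_k(\theta)-Q_k(\theta)$. On $\cM_r(\theta f;a)$, its coefficients are finite linear combinations of the modes $\sW^i_l$ and constants. We impose the following \emph{Whittaker conditions} on $\cZ\in\cM_r(\theta f;a)$.
\begin{enumerate}[label=(W\arabic*)]
\item For $k\ge d$, we have $\mathsf D_k(\theta)\cZ=0$.
\item For $0<k<d$, the polynomial $\mathsf D_k(\theta)\cZ$ is divisible by $H_k(\theta)$. If $\deg H<\deg F$, its degree is less than $\nu_k$.
\item For $0<k<d$ and all $v$ in the submodule generated by $\cZ$, the polynomial $\chi(\mathsf D_k(\theta)v)$ is divisible by $F_k(\theta)$. If $\deg H>\deg F$, its degree is less than $\nu_k$.
\item If $\deg H=\deg F$, then $\sW^1_k\cZ=\omega_k\cZ$ for $0<k<d$, where $\omega_k=[X^k\theta^{r-1}]\,Q\,a^{-1}$.
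\end{enumerate}
Conditions (W1), (W2) and (W4) say that $\cZ$ is a joint eigenvector of certain linear combinations of the modes. Condition (W3) says that it generates a degenerate module. For $d=1$ only (W1) remains.

\subsection{The correlators}

We begin with the coherent state $\tau_{1,S}$, which satisfies $\J_k\tau_{1,S}=s_k\tau_{1,S}$ for $k>0$. Let $\cZ^0\in\cM_1(\theta)$ be its product with the vector of $\cM_0(1)$ whose correlators are $\prod_iS_0(X_i)$. Then $(\cZ^0)^{\red}=\tau_{1,S}$. By Wick's theorem, the correlators of $\cZ^0$ are
\begin{equation}\label{eq:A0}
A^0_n=\sum_M\ \prod_{\{i,j\}\in M}\eta v_{ij}S_0(X_i)S_0(X_j)\prod_{l\text{ unmatched}}Q^0(X_l,\theta_l),
\end{equation}
where $Q^0(X,\theta)=\theta S_0(X)-S_1(X)=\sum_kX^k(\sigma_k(\theta-k\e)-\rho_k)$. Write
\[
\widetilde A_n^0:=\sU^{-1}A^0_n\sU=\sum_{k\in\Z^n}X^kb_k(\theta),\qquad b_k\in\cC .
\]

\begin{lemma}\label{lem:A0}
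\begin{enumerate}[label=(\alph*)]
\item We have $b_k=0$ unless $0\le k_i\le d$ for all $i$. If $\sigma_d\ne0$ and $k_i=d$, then $b_k$ is divisible in $\cC$ by $\theta_i-d\e-S(\infty)$.
\item For $i\in\{1,n\}$ we have $\widetilde A^0_n=\widetilde A^0_{n-1}\,Q^0(X_i,\theta_i)+O(\theta_i^{-1})$, where $\widetilde A^0_{n-1}$ acts in the other variables. The error has no term in $X_1^0$ if $i=1$, and no term in $X_n^d$ if $i=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $A^0_n=e^\phi\Delta(0)e^{-\phi}\prod_iS_0(X_i)$ for a symmetric power series $\phi$ in the $X_i$. Lemma~\ref{lem:HC}(a),(b) gives $k_i\ge0$. If $\sigma_d\ne0$, we can instead expand $S$ at infinity in \eqref{eq:A0}. This gives
\[
A_n^0=e^{\phi'}\Delta(S(\infty))\,e^{-\phi'}\prod_i\big(X_i^{-d}S_0(X_i)\big)\cdot(X_1\cdots X_n)^d
\]
for a symmetric power series $\phi'$ in the $X_i^{-1}$. The same lemma gives $k_i\le d$. In a term with $k_i=d$ no factor lowers the power of $X_i$, so $\Delta(S(\infty))$ contributes the factor $\theta_i-d\e-S(\infty)$. The bound $k_i\le d$ extends to $\sigma_d=0$, because \eqref{eq:A0} is polynomial in $\sigma_d$.

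(b) Separate the terms of \eqref{eq:A0} in which $i$ is matched:
\[
A_n^0=A^0_{n-1}Q^0(X_i,\theta_i)+S_0(X_i)\,\Xi,\qquad \Xi=\sum_{j\ne i}\eta v_{ij}S_0(X_j)A^0_{n-2},
\]
where $A^0_{n-2}$ omits the variables $i$ and $j$. By Lemma~\ref{lem:HC}(d) and \eqref{eq:A0}, we have $[A^0_{n-1},V_1]=-\Xi$. Hence
\[
(1+V)^{-1}A^0_n(1+V)=A^0_n+S_0(X_i)[A^0_{n-1},V_1]+O(\theta_i^{-1})=A^0_{n-1}Q^0(X_i,\theta_i)+O(\theta_i^{-1}).
\]
Conjugating by $\sU'$ gives the estimate. The last assertion holds because $V$ and $\Xi$ contain only positive powers of $X_1$, respectively only negative powers of $X_n$.
\end{proof}

We now define the operators that will be the correlators of $\cZ$:
\begin{equation}\label{eq:An}
A_n:=\sU\Big(\sum_{k\in\{0,\dots,d\}^n}X^k\,b_k(\theta)\prod_{i=1}^n\gamma_{k_i}(\theta_i)\Big)\sU^{-1}.
\end{equation}
By Lemma~\ref{lem:A0}(a) their coefficients lie in $\cC$, also in the exceptional case. We have $A_0=1$ and $A_1=Q$.

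\begin{theorem}\label{thm:main}
There is a vector $\cZ\in\cM_r(\theta f;a)\cong\cM_{r-1}(f;a)[[\pp]]$ with correlators \eqref{eq:An}. It is the unique vector of this module that satisfies $\chi(\cZ)=1$ and \textup{(W1)--(W4)}. Its reduction is
\[
\cZ^{\red}=\tau_{G,S}.
\]
\end{theorem}

Theorem~\ref{thm:A} follows from this and Lemma~\ref{lem:degree}, since (W1) gives condition (a) of Definition~\ref{def:real}. We prove Theorem~\ref{thm:main} in the next two subsections.

We will use the following consequence of Lemmas~\ref{lem:HC}(d) and~\ref{lem:A0}(b). For $i\in\{1,n\}$,
\begin{equation}\label{eq:key}
A_n=(1+V)\Big(\sum_{l=0}^dX_i^l\big(Q_l(\theta_i)A_{n-1}+O(\theta_i^{\nu_l-1})\big)\Big)(1+V)^{-1}.
\end{equation}
The error term is absent for $l=0$ when $i=1$, and for $l=d$ when $i=n$.

\subsection{Existence and relation to $b$-Hurwitz numbers}

The idea is to check everything when the zeros and poles of the weight differ by integer multiples of $\e$, and then to interpolate.

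Keep $S$ and $E$ fixed, and put $m=\max(\deg H,\deg F)$ and $r'=dm+1-\deg E$. Let $\mathcal V$ be the $\KK$-vector space of pairs $(\hat H,\hat F)$ of polynomials of degree at most $m$, subject to $\hat F(S(\infty))=0$ in the exceptional case. Formula \eqref{eq:An} defines operators $\hat A_n$ for every such pair. They depend polynomially on the pair, with degree at most $nd$. By Lemma~\ref{lem:HC}(c) they are $O(\theta_i^{r'})$ in every variable. By \eqref{eq:key},
\[
\hat A_n=\theta_1\hat\gamma_0(\theta_1)\hat A_{n-1}+(\text{positive powers of }X_1).
\]

Call a pair \emph{special} if
\[
\hat F=c\prod_{j=1}^m(z-u_j),\qquad \hat H=tc\prod_{j=1}^m(z-u_j-l_j\e),\qquad c,t,u_j\in\CC^\times,\quad l_j\in\Z_{\ge0},
\]
with $u_1=S(\infty)$ in the exceptional case. Special pairs are Zariski dense in $\mathcal V$. For such a pair put $h(z)=\prod_j\prod_{l=1}^{l_j}(z-u_j-l\e)$. Then
\[
\frac{\hat H(z)}{\hat F(z)}=t\,\frac{h(z)}{h(z+\e)},\qquad \hat\gamma_k(\theta)=t^k\,\frac{h(\theta-k\e)}{h(\theta)}\,\hat\gamma_0(\theta).
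\]
Let $\cZ^0_t$ and $A^0_{n,t}$ be defined like $\cZ^0$ and $A_n^0$, with $S(tz)$ in place of $S(z)$. Substituting in \eqref{eq:An} gives
\begin{equation}\label{eq:exchange}
\hat A_n\,\Delta[h]=\Delta[h]\,A^0_{n,t}\,\Delta[\hat\gamma_0].
\end{equation}

\begin{lemma}\label{lem:adm}
For every pair in $\mathcal V$, the sequence $(\hat A_n)$ is of type $(r',\theta\hat\gamma_0)$.
\end{lemma}

\begin{proof}
It remains to prove admissibility. Consider first a special pair. The operator $\Delta[h]$ has polynomial coefficients and leading term $\prod_ih(\theta_i)$. The denominators in $\Delta[h]^{-1}$ are thus products of polynomials in a single $\theta_i$. By \eqref{eq:exchange}, the same holds for $\hat A_n$. But the coefficients of $\hat A_n$ also lie in $\cC$, so they are polynomials. Their degree in each variable is at most $r'$.

By Lemma~\ref{lem:HC}(a), $\Delta[h]$ is diagonal in the Jack basis of $\delta^\kappa\Sym_n$. Its eigenvalues are non-zero because $u_j\ne0$. So \eqref{eq:exchange} shows that $\hat A_n$ preserves $\delta^\kappa\Sym_n$.

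For an arbitrary pair and fixed $n$, polynomial interpolation expresses $\hat A_n$ as a finite $\KK$-linear combination of the operators attached to special pairs. Hence it is admissible.
\end{proof}

By Proposition~\ref{prop:recognition}, each pair gives a vector $\hat\cZ\in\cM_{r'}(\theta\hat\gamma_0)$. Let $\cZ$ be the vector attached to $(H,F)$. Since $\nu_l\le r$, equation \eqref{eq:key} gives
\[
A_n=A_{n-1}\,a(X_n)\theta_n^r+O(\theta_n^{r-1}).
\]
The operator $A_n$ is symmetric by Lemma~\ref{lem:rigid}, so its degree in each $\theta_i$ is at most $r$. The same estimate shows that $\sL^r_k\cZ=a_k\cZ$. Thus $\cZ\in\cM_r(\theta f;a)$.

\begin{proposition}
We have $\cZ^{\red}=\tau_{G,S}$.
\end{proposition}

\begin{proof}
For a special pair, \eqref{eq:exchange} says that $\hat\cZ\cdot\one_h=\one_h\cdot\cZ_t^0\cdot\one_{\hat\gamma_0}$. Apply Proposition~\ref{prop:content}, using part (b) once for each root of $h$. We get
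\[
\hat\cZ^{\red}=\sO_{h(z)/h(z+\e)}\,\tau_{1,S(tz)}=\sO_{\hat H/\hat F}\,\tau_{1,S}.
\]
In each degree, the first and last expressions are rational functions on $\mathcal V$. They have no pole at the special pairs or at $(H,F)$, by Proposition~\ref{prop:Miura} and because $F(0)\neq0$. By density they agree at $(H,F)$.
\end{proof}

\subsection{Constraints for $\cZ$}

By \eqref{eq:corr}, the action of $\sL_k(\theta)$ on $\cZ$ is described by $[X_n^k]A_n$ for $n\ge1$. Its action on $\chi$, tested against the submodule generated by $\cZ$, is described by $[X_1^k]A_n$.

\begin{proposition}
The vector $\cZ$ satisfies \textup{(W1)--(W4)}.
\end{proposition}

\begin{proof}
Condition (W1) follows from \eqref{eq:key} with $i=n$, since $V$ lowers the power of $X_n$.

\emph{Divisibility.} Let $0<k<d$. Consider a contribution to $[X_n^k]A_n$ in \eqref{eq:An} which takes $X_n^l$ from the middle factor and $X_n^{-j}$ from $\sU^{-1}$. Then $j\ge0$ and $l-j\ge k$. The contribution contains the factor
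\[
H_l(\theta_n+j\e)=\prod_{i=1-j}^{l-j}H(\theta_n-i\e),
\]
which is divisible by $H_k(\theta_n)$. The cofactor lies in $\cC$, whose denominators are coprime to $H_k(\theta_n)$. So the polynomial coefficients of $[X_n^k]A_n$ are divisible by $H_k(\theta_n)$.

Similarly, consider a contribution to $[X_1^k]A_n$ which takes $X_1^l$ from the middle factor and $X_1^j$ from $\sU^{-1}$. Then $j\geq0$ and $l+j\le k$. It contains the factor
\[
F_l(\theta_1-j\e)=\frac1{E(\theta_1-j\e)}\prod_{i=l+j+1}^{d+j}F(\theta_1-i\e).
\]
This is divisible by $F_k(\theta_1)$: for $j=0$ this is clear, and for $j>0$ the denominator divides the factor with $i=d+j$. Since $Q_k$ is divisible by both $H_k$ and $F_k$, the divisibility claims in (W2) and (W3) follow.

\emph{Degrees.} Suppose that $\deg H<\deg F$, and take $i=n$ in \eqref{eq:key}. The term $l=k$ contributes $Q_kA_{n-1}+O(\theta_n^{\nu_k-1})$ to $[X_n^k]A_n$. Every other contribution has $l>k$ and involves $V$. It is therefore $O(\theta_n^{\nu_l})$, and $\nu_l<\nu_k$. This completes (W2). If $\deg H>\deg F$, the same argument with $i=1$ and $l<k$ completes (W3).

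If $\deg H=\deg F$, then $\nu_l=r-1$ for all $l$, and \eqref{eq:key} gives
\[
A_n=A_{n-1}Q(X_n,\theta_n)+[V_1,A_{n-1}]\,a(X_n)\theta_n^{r-1}+O(\theta_n^{r-2}).
\]
Multiply on the right by $a(X_n)^{-1}$. The commutator $[V_1,A_{n-1}]$ contains only negative powers of $X_n$, so the coefficient of $X_n^k\theta_n^{r-1}$ gives (W4).
\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:unique}
A vector of $\cM_r(\theta f;a)$ is determined by \textup{(W1)--(W4)} and $\chi(\cZ)=1$. Its values on the ordered monomials lie in the local ring $\mathcal O$ of $\CC[\e_1,\e_2]$ at the origin.
\end{proposition}

\begin{proof}
Include the equations $\sL_k^r\cZ=a_k\cZ$ among the conditions. Each condition with index $k\geq1$ involves an operator
\[
C=C^{\mathrm{top}}+(\text{modes of index}<k\text{ and constants})
\]
with coefficients in $\mathcal O$, where $C^{\mathrm{top}}$ is a linear form in $\sL_k^0,\dots,\sL_k^r$. The condition says that $\cZ$ vanishes on $\chi\,U\,C$, or on $\chi\,C\,U$ in the case of (W3), for all products $U$ of modes.

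We claim that at $\e_1=\e_2=0$ the forms $C^{\mathrm{top}}$ span all linear forms in the $\sL_k^i$. Equivalently, a polynomial $L(\theta)$ of degree at most $r$ on which they all vanish is zero. For $k\ge d$ this is clear from (W1). For $0<k<d$, the polynomial $L$ is divisible by the coprime polynomials $H_k$ and $F_k$, hence by $\gamma_k$. It also has degree less than $\nu_k$. If $\deg H\ne\deg F$, this is part of (W2) or (W3). Otherwise $\nu_k=r-1$, and the two top coefficients vanish by the condition on $\sL^r_k$ and by (W4). So $L=0$.

Now use Proposition~\ref{prop:PBW} and Nakayama's lemma. In each degree $m\ge1$, the top components of the covectors $\chi UC$ and $\chi CU$ span, over $\mathcal O$, the same module as the ordered monomials. The values of $\cZ$ in degree $m$ are thus $\mathcal O$-linear combinations of its values in lower degrees.
\end{proof}

\begin{remark}\label{rem:special}
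Fix $\alpha=1+b\in\CC^\times$ and keep $\hbar$ indeterminate. This defines a homomorphism $\mathcal O\to\CC(\hbar)$, under which $\cZ$ specializes by Proposition~\ref{prop:unique}. The modules are defined over $\mathcal O$. The determinants used in Propositions~\ref{prop:PBW}, \ref{prop:Miura} and~\ref{prop:unique} stay non-zero, since they are non-zero at the origin. So Theorem~\ref{thm:main} specializes to every $b\ne-1$, including $b=0$.
\end{remark}

\section{Optimality}

In this section we prove Theorem~\ref{thm:B}. For rational $G$ and $S$, Theorem~\ref{thm:main} gives a realization whose rank is the degree of $z/G(S(z))$. Multiplying it on the right by $\one_{\theta-1}$ raises the rank by one, and gives another realization by \eqref{eq:coproduct} and Proposition~\ref{prop:content}(a). This proves the ``if'' part.

From now on $G$ and $S$ are arbitrary, and $\tau=\tau_{G,S}$ has a $\cW$-realization of rank $r$. Replacing $G$ by $G/G(0)$ and $S(z)$ by $S(G(0)z)$, we may assume that $G(0)=1$.

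\subsection{A differential equation}

Put $\Psi=\chi(\sM'(X)a(X)\cZ)$. After multiplying $a$ by a power of $X$, we may assume that $\Psi$ has no negative powers of $X$. The series $(\theta-\J(X))\Psi=\chi(\sM(X)a(X)\cZ)$ has degree at most some $d'$ in $X$. Its non-negative part reads
\[
(\theta-\Lambda)\Psi=\sum_{k=0}^{d'}\sum_{i=0}^rX^k\theta^i\varphi_{ki},\qquad \varphi_{ki}\in\KK[[\pp]],\quad\varphi_{kr}=a_k\tau,
\]
where $\theta$ is now a scalar. Substituting $\Lambda$ for $\theta$ on the left of each term gives
\begin{equation}\label{eq:relation}
\sum_{k,i}\Lambda^i(X^k\varphi_{ki})=0.
\end{equation}

Let $n_0=(d'+1)(r+1)$ be the number of terms, and let $N\ge n_0$. Substitute $p_k=\sum_{l=1}^NX_l^k$, and denote the image of $\tau$ by $\tau_N$. If we also put $X=X_l$, then $\Lambda$ becomes the Dunkl operator (compare \cite{NS13,SV15})
\[
\nabla_l=\xi_l-\e_2\sum_{j\ne l}\frac{X_j}{X_l-X_j}\big(1-(l\,j)\big),\qquad \xi_l:=\e_1X_l\partial_{X_l},
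\]
where $(l\,j)$ exchanges $X_l$ and $X_j$. Indeed, $\xi_l$ corresponds to $\e_1X\partial_X+\sum_{k>0}X^k\J_k$. The rest of $\Lambda$ is $\KK[\pp]$-linear and sends $X^m$ to $\e_2(mX^m-\sum_{k=1}^mp_kX^{m-k})$, which corresponds to the second term.

Let $\mathfrak D$ be the ring generated by $\CC[\e_1,\e_2,X_1,\dots,X_N,\delta^{-1}]$ and the $\xi_l$. It is Noetherian, and $\mathfrak D/\e_1\mathfrak D$ is commutative. On symmetric functions, $\nabla_l^iX_l^k$ acts as an element $\mathsf E_{l,ki}\in\mathfrak D$ with leading term $X_l^k\xi_l^i$. Restrict to $l\le n_0$, and let $\mathsf e$ be the determinant of the square matrix $\mathsf E$ modulo $\e_1$. It is non-zero, because its leading part is $\det(X_l^k\xi_l^i)$.

\begin{lemma}\label{lem:PDE}
There is $\cP\in\mathfrak D$ such that $\cP\tau_N=0$ and $\cP\equiv\mathsf e^j$ modulo $\e_1$, for some $j\geq1$.
\end{lemma}

\begin{proof}
Let $\mathfrak M$ be the $\mathfrak D$-module with generators $x_{ki}$ and relations $\sum_{k,i}\mathsf E_{l,ki}x_{ki}=0$ for $l\le n_0$. Choose $k$ with $a_k\ne0$, and put $x=x_{kr}$. By \eqref{eq:relation}, every operator that kills $x$ kills $\tau_N$.

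Lift $\mathsf e$ to $\mathfrak D$. By Cramer's rule $\mathsf e\,\mathfrak M\subset\e_1\mathfrak M$. Since $\e_1$ is central, $\mathsf e^jx\in\e_1^j\mathfrak M$ for all $j$. The module $\mathfrak M/\mathfrak Dx$ is Noetherian, so its $\e_1$-power torsion is killed by $\e_1^{j-1}$ for large $j$. For such $j$ we have $\mathfrak Dx\cap\e_1^j\mathfrak M\subset\e_1\mathfrak Dx$. Thus $\mathsf e^jx=\e_1\cP'x$ for some $\cP'\in\mathfrak D$, and we take $\cP=\mathsf e^j-\e_1\cP'$.
\end{proof}

\subsection{The spectral curve}

Put $y_k=-\e_2p_k$, so that $\J_{-k}=y_k$ and $\J_k=\eta k\,\partial_{y_k}$. We need two known facts about $\tau$.

The first is the genus expansion:
\[
\Phi:=\eta\log\tau\ \in\ \CC[[\e_1,\e_2]][[\yy]].
\]
By the polynomiality theorem of \cite[Section 6]{CD22}, each coefficient of $\Phi$ is a sum over $g\in\frac12\Z_{\ge0}$ of $\e_2^{2g}$ times a polynomial in $\alpha=-\e_1/\e_2$. By the duality $\alpha\leftrightarrow1/\alpha$ of Jack functions \cite[Section VI.10]{Mac95}, each of these terms is symmetric in $\e_1,\e_2$. It is therefore a polynomial. The value $\Phi_0$ at $\e_1=\e_2=0$ generates the classical weighted Hurwitz numbers of genus zero.

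The second is the form of the one- and two-point functions in genus zero \cite{ACEH20,BDKS22}. If $z=z(X)$ is defined by $X=z/G(S(z))$, and $z'=z(X')$, then at $\yy=0$
\[
\sum_kkX^k\partial_{y_k}\Phi_0=S(z),\qquad \sum_{k,m}X^k(X')^m\partial_{y_k}\partial_{y_m}\Phi_0=\log\frac{1/z-1/z'}{1/X-1/X'} .
\]
Define $w(X;\yy):=\sum_{k\ge1}\big(y_kX^{-k}+kX^k\partial_{y_k}\Phi_0\big)$. These formulas give
\begin{equation}\label{eq:w}
w(X;\yy)=w+\sum_{m\ge1}y_mw_m+O(\yy^2),\qquad w=S(z),\qquad w_m=X\partial_X\,q_m(1/z),
\end{equation}
where $q_m(1/z)=[(X')^m]\log(1-z'/z)$ is a polynomial of degree exactly $m$ in $1/z$.

\begin{lemma}\label{lem:classical}
There is a non-zero $\psi\in\CC[[\yy,X]][\theta]$, of degree less than $r$ in the commuting variable $\theta$, such that
\[
\varphi:=(\theta-w(X;\yy))\,\psi
\]
has degree at most $d'$ in $X$. In particular, $w$ is algebraic over $\CC(X)$, of degree at most $r$.
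\end{lemma}

\begin{proof}
By the genus expansion, $v_{ki}(X;\yy):=\tau^{-1}\Lambda^i(X^k\tau)$ is a power series in $\e_1,\e_2,\yy,X$. Since $\Phi$ has no constant term and $y_k=-\e_2p_k$, the function $\e_1\log\tau_N$ is a power series in $\e_1,\e_2,X_1,\dots,X_N$. Hence
\[
\mathfrak D/\e_1\mathfrak D\to\CC[[\e_2,X_1,\dots,X_N]][\delta^{-1}],\qquad D\mapsto\tau_N^{-1}D(\tau_N)\big|_{\e_1=0},
\]
is a ring homomorphism to a domain. By Lemma~\ref{lem:PDE}, it kills $\mathsf e$.

This means that $\det\big(v_{ki}(X_l;\yy)\big)_{l\le n_0}$ vanishes at $\e_1=0$ after the substitution $y_k=-\e_2\sum_{l\le N}X_l^k$, for every $N\geq n_0$. The functions $X_1,\dots,X_{n_0},p_1,\dots,p_m$ are algebraically independent when $N\ge n_0+m$. So the determinant vanishes identically at $\e_1=0$.

Now set $\e_2=0$ as well. Then $v_{ki}$ becomes $\Lambda_0^iX^k$, where $\Lambda_0=\pi_{\ge0}\,w(X;\yy)$. The vanishing of the determinant gives a non-trivial relation $\sum c_{ki}\Lambda_0^iX^k=0$ with $c_{ki}\in\CC[[\yy]]$. Put
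\[
\psi=\sum_{k,i}c_{ki}\,\frac{\theta^i-\Lambda_0^i}{\theta-\Lambda_0}\,X^k .
\]
Then $\pi_{\ge0}\varphi=\sum c_{ki}X^k\theta^i\ne0$, which proves the first claim.

The coefficient of any monomial in $\yy$ in $\varphi$ lies in $\CC[X^{\pm1},\theta]$. For a monomial of lowest degree occurring in $\psi$, this coefficient is non-zero and vanishes at $\theta=w$. This proves the second claim.
\end{proof}

\begin{proposition}\label{prop:curve}
The series $S(z)$ and $G(S(z))$ are rational functions of $z$.
\end{proposition}

\begin{proof}
Substitute $\theta=w+Y$ in $\varphi$. Let $T(Y,\yy)$ be the homogeneous part of lowest degree, where $Y$ and all the $y_m$ have degree one. Its coefficients lie in $\CC[X^{\pm1},w]$. They have degree at most $d'$ in $X$ and at most $r$ in $w$. By \eqref{eq:w}, $T$ is divisible by
\[
\ell:=Y-\sum_my_mw_m .
\]
Fix a monomial of $T$ of top degree in $Y$, with coefficient $T_*\ne0$. We may set all but finitely many $y_m$ to zero, keeping this monomial. Then $\ell$ becomes a monic factor of a non-zero polynomial over $\CC(X,w)$. So every $w_m$ is algebraic over $\CC(X)$. The ratio $w_2/w_1$ is a non-constant affine function of $1/z$, so $z$ is algebraic too.

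Let $\Sigma$ be the compact Riemann surface with function field $\CC(X,w,z)=\CC(X,w,w_1,w_2)$. Its embedding in $\CC(\!(X)\!)$ defines a point $o\in\Sigma$, at which $z$ has a simple zero. We claim that at every point $x\ne o$, the orders $\ord_xw_m$ are bounded below independently of $m$.

It suffices to show that the coefficients of $T$ have orders at $x$ bounded below, say by $c$. Indeed, $T_*$ is also a coefficient of $T/\ell$. Gauss's lemma, applied after keeping finitely many variables, then gives $\ord_xw_m\ge c-\ord_xT_*$. If $X(x)\neq0$, such a bound $c$ exists by the degree bounds above.

Suppose that $X(x)=0$. Then $x$ is induced by an embedding $\sigma$ of the function field into Puiseux series in $X$, different from the given one. The form $T^\sigma$ is the lowest part of $\varphi$ at $\theta=w^\sigma+Y$. So $T^\sigma=\ell'T'$, where $T'$ is the lowest part of $\psi$ at $\theta=w^\sigma+Y$. Here $\ell'=w^\sigma-w$ if this is non-zero, and $\ell'=\ell$ otherwise. Since $\sigma$ moves one of $w,w_1,w_2$, the prime $\ell^\sigma$ does not divide $\ell'$. It therefore divides $T'$. The series $\psi$ has no negative powers of $X$, so the coefficients of $T'$ have orders bounded below. The argument with Gauss's lemma applies to $T'$, and the claim follows.

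At a zero of $z$, the orders of the $w_m$ tend to $-\infty$ by \eqref{eq:w}. So $o$ is the only zero of $z$, and $z\colon\Sigma\to\mathbb P^1$ is an isomorphism. Hence $w=S(z)$ and $z/X=G(S(z))$ are rational in $z$.
\end{proof}

\subsection{Rationality of the weight}

Proposition~\ref{prop:curve} shows that $G$ is algebraic. To go further, we use that the operator $\cP$ of Lemma~\ref{lem:PDE} is polynomial in $\e_1,\e_2$.

\begin{proposition}\label{prop:G}
The weight $G$ is rational.
\end{proposition}

\begin{proof}
Suppose not. Then the extension $\CC(z,G(z))/\CC(z)$ has a branch value in $\CC^\times$. Otherwise it would be $\CC(z^{1/j})$ with $j>1$, which does not embed in $\CC(\!(z)\!)$ over $\CC(z)$. Let $z_0\in\CC^\times$ be a branch value of minimal modulus.

List the non-zero contents $c=i\e_1+j\e_2$ in order of increasing $i+j$. The extension of $\CC(\e_1,\e_2)$ generated by $G(c)$ is ramified along the line $c=z_0$. The extension generated by $G(c')$, for an earlier content $c'$, is not ramified there. Indeed, that would force $c'=tc$ with $0<t<1$, and $tz_0$ would be a branch value. So $G(c)$ is not in the field generated by the earlier $G(c')$. By induction, the square-free monomials in the $G(c)$ are linearly independent over $\CC(\e_1,\e_2)$. Distinct boxes have distinct contents, so the products $\prod_{\square\in\lambda}G(c(\square))$ with $\lambda\neq\emptyset$ are linearly independent.

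Write $\tau_{1,S}=\sum_\lambda t_\lambda P_\lambda$, with $t_\lambda\in\CC(\e_1,\e_2)$. Take $N=n_0$, and multiply $\cP$ by a power of $\delta$ to clear its denominators. Then $\cP\ne0$. By linear independence, $\cP$ kills $P_\lambda(X_1,\dots,X_N)$ whenever $|\lambda|\ge2$ and $t_\lambda\ne0$.

Write $\cP=\sum_kX^k\cP_k(\xi)$, and let $k$ be lexicographically largest with $\cP_k\ne0$. The lexicographically largest monomial of $P_\lambda$ is $X^\lambda$. So $\cP_k(\e_1\lambda)=0$ for all such partitions $\lambda$ with at most $N$ parts. We reach a contradiction by showing that these partitions are Zariski dense.

At $\e_2=0$, that is $\alpha=\infty$, the $P_\lambda$ become the monomial symmetric functions \cite[Section VI.10]{Mac95}. So $t_\lambda$ specializes to $\prod_ih_{\lambda_i}$, where
\[
\sum_nh_nx^n=\exp\Big(\sum_k\frac{s_kx^k}{k\e_1}\Big).
\]
Let $j$ be minimal with $s_j\ne0$. Then $h_{jn}\ne0$ for all $n$, since its coefficient of $\e_1^{-n}$ is $(s_j/j)^n/n!$. Thus $t_\lambda\ne0$ whenever $j$ divides all parts of $\lambda$, and these partitions are dense.
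\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:B}]
By Propositions~\ref{prop:curve} and~\ref{prop:G}, both $S$ and $G$ are rational. Since $z=XG(w)$, we have $\CC(X,w)=\CC(z)$. The degree of $X=z/G(S(z))$ is therefore the degree of $w$ over $\CC(X)$. It is at most $r$ by Lemma~\ref{lem:classical}.
\end{proof}

\end{document}
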